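# A dimension-free Cramér theorem for maxima of self-normalized sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_1,\dots,T_d$ be the coordinatewise self-normalized sums of $n$ independent random vectors, and let $Z$ be Gaussian with the same correlation matrix. Assume bounded marginal third moments, and that all pairwise correlations are at most $r<1$. We prove that $P(\max_jT_j>x)/P(\max_jZ_j>x)\to1$ uniformly over $0\le x\le o(n^{1/6})$ and over all dimensions $d$. This establishes a conjecture of Qiu, Chen and Shao for every $r<1$; it is known to fail for $r=1$. We also obtain sharp Berry–Esseen rates, including $n^{-1/2}\log^{3/2}(dn)$ when triples of coordinates are non-degenerate, and we show that the sign-flip max-$t$ test is valid when $\log d=o(n^{1/3})$.

## 1. Introduction

Let $\xi_1,\dots,\xi_n$ be independent centered random vectors in $\mathbb R^d$ such that $\Sigma=\sum_iE\xi_i\xi_i^\top$ has unit diagonal. Fix $q\in(2,3]$ and put

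$$T_j=\frac{\sum_i\xi_{ij}}{(\sum_i\xi_{ij}^2)^{1/2}}\quad(0/0=0),\qquad Z\sim N(0,\Sigma),\qquad L=\max_j\sum_iE|\xi_{ij}|^q .$$

The *i.i.d. case* means $\xi_i=X_i/\sqrt n$, with $X_i$ i.i.d. and $\max_jE|X_{1j}|^q$ bounded. Then $L\asymp n^{1-q/2}$. Student's $t$-statistic for coordinate $j$ is an increasing function of $T_j$.

For $d=1$, Jing, Shao and Wang [7] proved that $P(T>x)/P(Z>x)=1+O((1+x)^qL)$ for $0\le x\le L^{-1/q}$. Qiu, Chen and Shao [8, Remark 2.4] conjectured that, in the i.i.d. case,

$$\frac{P(\max_jT_j>x)}{P(\max_jZ_j>x)}\to1,\qquad \frac{P(\max_j|T_j|>x)}{P(\max_j|Z_j|>x)}\to1 \tag{1}$$

uniformly in $d\ge1$ and $0\le x\le o(n^{1/2-1/q})$. Counterexamples of Wu and of Su and Zhao show that this fails for unrestricted $\Sigma$; see [10], whose account of the conjecture we follow. The remaining question is whether (1) holds under the correlation gap

$$\Sigma_{jk}\le r\quad(j\ne k),\qquad\text{for a fixed } r\in(0,1). \tag{G}$$

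### Best previous results

*Relative error.* In [8], (1) is proved for uncorrelated coordinates, and under a gap combined with weak-dependence conditions. Wu, Yang, Zhou and Guo [11] assume only $|\Sigma_{jk}|\le r$, and prove (1) in two ranges:

- $d\le n^{\varkappa}$, for a constant $\varkappa<1/10$;
- the far tail, where $\frac{1-r}{2(1+r)}x^2-\log d-\log(1+x)\to\infty$.

Neither range contains the critical value of a fixed-level test once $d\ge n^{1/10}$. To treat all $d$, they require weak dependence or block structure. Relative bounds over rectangles under (G) are given for bounded observations in [12, §2.1].

*Absolute error.* Das [3] obtained the rate $n^{-1/2}\log^{3/2}(dn)$ for $q=3$ and i.i.d. coordinates. Chang, Takatsu, Urban and Kuchibhotla [1] allow dependence and obtain $n^{-1/8}\log^{5/4}d$, with a constant involving $E\max_j|X_{1j}|^3$.

Under marginal moments the best result is due to Su and Zhao [10]. In the i.i.d. case with (G) and $q=3$, they show that the error over rectangles tends to zero uniformly if and only if $\log d=o(n^{1/3})$. They also prove bounds $Cn^{-g}\log^2(edn)$, and show that the supremum of the possible exponents $g$ is $\frac{q-2}2\min\{\frac1q,\frac{1-r}r\}$. This is at most $1/6$ for $q\le 3$.

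### New results

For $m\in\{1,2,3\}$ consider the condition

$$\text{every principal submatrix of $\Sigma$ of order at most $m$ has smallest eigenvalue at least } b>0. \tag{$\mathrm N_m$}$$

Condition $(\mathrm N_1)$ always holds with $b=1$, and all three conditions allow singular $\Sigma$.

Throughout we assume (G) and $(\mathrm N_m)$. Put $\alpha=\min(m/q,1)$ and $x_*=(1-r)^{-1/2}$, and fix $\theta\in(0,1]$ with $\theta<(1-r)/r$. Constants $C,c>0$ depend only on $q,r,b,\theta$.

**Theorem 1.** *Let $x\ge0$ and suppose that $\varepsilon_x:=L\,\{x+\sqrt{\log(e+1/L)}\}^q\le c$. Then, for every $d\ge1$,*

$$\left|\frac{P(\max_j|T_j|>x)}{P(\max_j|Z_j|>x)}-1\right|\le C\varepsilon_x^\alpha,\qquad \left|\frac{P(\max_jT_j>x)}{P(\max_jZ_j>x)}-1\right|\le C\varepsilon_x^\alpha+C\varepsilon_x^\theta\,1\{x<x_*\}.$$

*In particular, (1) holds under (G) alone.*

For $m=3$ and $x\ge\sqrt{\log(1/L)}$, the error has the one-dimensional order $x^qL$, in every dimension.

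Theorem 1 follows from a result for rectangles, that is, products of closed and possibly unbounded intervals. Call a rectangle $A$ *regular* if $A=-A$ or $A\supseteq[-x_*,x_*]^d$.

**Theorem 2.** *Let $\lambda>0$ satisfy $\lambda^2\ge\max\{\log(3d),\log(1/L)\}$, and suppose that $\varepsilon:=\lambda^qL\le c$. For every rectangle $A$,*

$$|P(T\notin A)-P(Z\notin A)|\le C(\varepsilon^\alpha+\varepsilon^\theta)\{P(Z\notin A)+e^{-5\lambda^2}\}.$$

*If $A$ is regular, the term $\varepsilon^\theta$ can be omitted.*

In the i.i.d. case with $q=3$, this gives the following absolute errors over regular rectangles. They hold over all rectangles if $r<1/2$.

| Assumptions | Error |
|---|---|
| (G) | $n^{-1/6}\log^{1/2}(dn)$ |
| (G), $(\mathrm N_2)$ | $n^{-1/3}\log(dn)$ |
| (G), $(\mathrm N_3)$ | $n^{-1/2}\log^{3/2}(dn)$ |

With $m=1$, Theorem 2 recovers the exponents of [10] for $q\le3$ and reduces $\log^2$ to $\log^{1/2}$. The lower bounds of [10] show that $\varepsilon^\theta$ cannot be omitted for all rectangles.

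The third row is sharp already for independent coordinates [3, Proposition 4.1]. The first two rows are also sharp, including their logarithms.

**Proposition 3.** *Let $m\in\{1,2\}$, $D=D_n\ge n$, $\log D=o(n^{1-2/q})$ and $d=mD+D^m$. For large $n$ there are i.i.d. examples with bounded marginal $q$th moments, satisfying (G) with $r=2/3$ and $(\mathrm N_m)$ with $b=1/4$, and a regular rectangle $A$ such that*
$$|P(T\in A)-P(Z\in A)|\ge c\,\big(n^{1/q-1/2}\sqrt{\log d}\,\big)^m .$$

The approximation can be used without estimating $\Sigma$. Let $s_i$ be independent uniform random signs, and put

$$T_j^*=\frac{\sum_is_i\xi_{ij}}{(\sum_i\xi_{ij}^2)^{1/2}},\qquad F^*(x)=P(\|T^*\|_\infty\le x\mid\xi),\qquad F(x)=P(\|Z\|_\infty\le x).$$

**Corollary 4.** *With $\varepsilon$ as in Theorem 2, $E\sup_x|F^*(x)-F(x)|\le C\varepsilon^{\alpha/3}$. Hence, in the i.i.d. case with $\log d=o(n^{1-2/q})$, the sign-flip $p$-value $1-F^*(\|T\|_\infty)$ is asymptotically uniform. No symmetry of the data is assumed.*

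### Method

Shao and Zhou [9] prove self-normalized moderate deviations by changing measure and then applying a Stein-type concentration inequality under the new measure. We carry out this idea for all faces of a rectangle at once. The changes of measure are products of powers of Gibbs weights attached to the faces. Under each of them we prove a concentration inequality, and we show that their total mass is at most a constant times the probability of leaving the rectangle (Proposition 6). This replaces the union bound and yields relative errors.

Several other ingredients have precedents.

- The mass bound is modelled on the Gaussian integration by parts that produces overlaps in spin glass theory.
- Inequality (5), and the use of leave-one-out softmax weights to bring in only marginal moments, also appear in [10].
- Slepian–Stein interpolation for maxima is from [2].
- Differentiating Gaussian measures along faces under $(\mathrm N_3)$ is in the spirit of [4].
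- Corollary 4 uses Hoeffding's two-copy argument [6].

## 2. Preliminaries

Sections 2–5 prove Theorem 2. A constant $B=B(r)\ge100$ is fixed in Section 3, and the bound $c$ on $\varepsilon$ is chosen afterwards. Since $e^{-\lambda^2}\le L\le\varepsilon$, we may take $\lambda$ as large as needed. Recall that $3d\le e^{\lambda^2}$. Put

$$\gamma=B\lambda,\qquad \tau=\frac1{B^2\lambda},\qquad \sigma_0=\frac\varepsilon\lambda,\qquad \nu=e^{-5\lambda^2}.$$

Errors of order $e^{-6\lambda^2}\le\varepsilon\nu$ are negligible. Gaussian vectors are taken independent of the data, and operations on vectors are coordinatewise.

**Truncation.** Call $\xi_{ij}$ *large* if $|\xi_{ij}|>\tau$. Let $K_j$ be the number of large entries in column $j$. Set

$$\bar\xi_{ij}=\xi_{ij}1\{|\xi_{ij}|\le\tau\},\qquad \bar S=\sum_i\bar\xi_i,\qquad \bar U=\sum_i\bar\xi_i^{\,2}.$$

By the definition of $L$,

$$\sum_iE|\xi_{ij}|^k1\{|\xi_{ij}|>\tau\}\le C\varepsilon\lambda^{-k}\quad(k=0,1,2),\qquad \sum_iE|\bar\xi_{ij}|^k\le\varepsilon\lambda^{-k}\quad(k=3,4). \tag{2}$$

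Consequently

$$\sum_i|E\bar\xi_{ij}|\le C\varepsilon/\lambda,\qquad \Big|\sum_iE\bar\xi_{ij}\bar\xi_{ik}-\Sigma_{jk}\Big|\le C\varepsilon/\lambda^2. \tag{3}$$

Fix a smooth $v:\mathbb R\to[\frac12,2]$ with bounded derivatives, such that $|v'|\le1$ and $v(u)=\sqrt u$ on $[\frac12,2]$. Put $\bar T=\bar S/v(\bar U)$. Define

$$\mathcal G=\{|\bar S_j|\le5\lambda,\ \ \tfrac12\le\bar U_j\le2,\ \ K_j\le\lambda^2\ \text{ for all }j\}.$$

For a given $j$, each condition fails with probability at most $2e^{-11\lambda^2}$. For the first two this is Bernstein's inequality. For the third, use $P(K_j\ge k)\le(C\varepsilon)^k/k!$. Hence

$$P(\mathcal G^c)\le2e^{-10\lambda^2}. \tag{4}$$

On $\mathcal G$ we have $T_j=\bar T_j$ if $K_j=0$. In general, Cauchy–Schwarz gives, on $\mathcal G$,

$$\pm T_j\le\{(\pm\bar T_j)_+^2+K_j\}^{1/2}. \tag{5}$$

So $T$, $\bar T$ and $Z$ lie in $[-10\lambda,10\lambda]^d$ except with negligible probability. Intersecting with this cube preserves regularity. We may therefore assume that $A$ is nonempty and contained in the cube.

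**Faces.** A *face* is a pair $f=(j,\pm)$. The faces form two classes, $\mathcal F=\mathcal F_+\cup\mathcal F_-$. For $z\in\mathbb R^d$ write $z_f=\pm z_j$. Then

$$A=\{z:z_f\le x_f\text{ for all }f\},\qquad |x_f|\le10\lambda.$$

Put $\rho_{fg}=EZ_fZ_g$. By (G), $\rho_{fg}\le r$ for distinct faces in the same class.

**Lemma 5.** *For any set $J$ of $k\ge1$ faces in one class and any $y\ge0$, we have $P(\max_{f\in J}Z_f\le y)\le Ce^{Cy^2}k^{-\theta}$.*

*Proof.* By Slepian's inequality, the probability is at most $P(\sqrt r\,G_0+\sqrt{1-r}\max_{1\le j\le k}G_j\le y)$, with $G_j$ independent standard normals. Choose $\delta\in(0,1)$ with $(1-\delta)^2(1-r)/r\ge\theta$.

The maximum exceeds $\sqrt{2(1-\delta)\log k}$ except with probability at most $\exp(-ck^{\delta/2})\le C/k$. When it does, the event forces $G_0\le y/\sqrt r-h$, where $h^2=2(1-\delta)\frac{1-r}{r}\log k$. Now use $P(G_0\le a-h)\le\exp\{-(1-\delta)h^2/2+a^2/(2\delta)\}$, valid for $a,h\ge0$. ∎

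## 3. Concentration under Gibbs changes of measure

For $s,u\in\mathbb R^d$ and $f=(j,\pm)$, define

$$w_f(s,u)=s_f-x_fv(u_j),\qquad M=\max\{0,\max_fw_f\}.$$

Thus $s/v(u)\notin A$ exactly when $M>0$. The letter $I$ always denotes a set of one, two or three faces. Define

$$\pi_f=\frac{e^{\gamma w_f}}{Q_\pm}\ \ (f\in\mathcal F_\pm),\qquad Q_\pm=1+\sum_{g\in\mathcal F_\pm}e^{\gamma w_g},$$

$$N=\sum_{f\in\mathcal F}\pi_f^{1/4},\qquad \Lambda_I=(1+N)\prod_{f\in I}\pi_f^{1/4}.$$

We have $Q_\pm\le e^{3\gamma M/4}Q_\pm^{1/4}(1+N)$, that is, $(Q_\pm e^{-\gamma M})^{3/4}\le1+N$. Therefore

$$\prod_{f\in I}e^{\gamma(w_f-M)/4}\le\Lambda_I. \tag{6}$$

In particular, for $0<\sigma\le1/\lambda$ and $f\in I$,

$$\exp\Big\{-\frac B\sigma\Big(M+\sum_{g\in I}|w_g|\Big)\Big\}\le e^{-|w_f|/\sigma}\Lambda_I. \tag{7}$$

A *monomial* is a product $\Omega=\prod_g\pi_g^{\beta_g}$ with $\beta_g\ge0$ and $\sum_g\beta_g\le1$. Each $\Lambda_I$ is a sum of $2d+1$ monomials. We will use the following stability property repeatedly.

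**(S)** If $w$ moves by at most $h$ in the sup norm, every monomial, and hence every $\Lambda_I$, changes by a factor of at most $e^{2\gamma h}$.

Call a random pair $(S,U)$ *admissible* if

$$S=s_0+a\sum_{i\in\mathcal I}\bar\xi_i+a'Z,\qquad U=u_0+a\sum_{i\in\mathcal I}\bar\xi_i^{\,2}.$$

Here $s_0,u_0$ are deterministic, $\mathcal I\subseteq\{1,\dots,n\}$ omits at most one index, $a,a'\ge0$, and $1-\lambda^{-2}\le a^2+a'^2\le1$.

**Proposition 6.** *Let $w=w(S,U)$ for an admissible pair. Then*

$$\sum_IE\Lambda_I\le C\{P(M>0)+\nu\}. \tag{8}$$

*Moreover, for every $I$, every face $f$ and every $\sigma\ge\sigma_0$,*

$$E\big[\Lambda_Ie^{-|w_f|/\sigma}\big]\le C\lambda\sigma\,(E\Lambda_I+e^{-8\lambda^2}). \tag{9}$$

*Proof.* **Step 0: bounded summands.** Replace $Z$ by $k^{-1/2}\Sigma^{1/2}$ times a sum of $k$ independent uniform sign vectors. It suffices to prove (8) and (9) for all large $k$. Indeed, the functions involved are bounded and continuous, except for $1\{M>0\}$. Its discontinuity set is null under the limit law when $a'>0$, and no approximation is needed when $a'=0$.

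We can now write $S=s_0+\sum_iy_i$ and $U=u_0+\sum_ih_i$, where the pairs $(y_i,h_i)$ are independent and

$$|y_{ij}|\le\tau,\qquad |h_{ij}|\le\tau|y_{ij}|,\qquad \sum_i|Ey_{ij}|\le1,\qquad \Big|\sum_iEy_{ij}y_{ik}-\Sigma_{jk}\Big|\le\frac1B, \tag{10}$$

$$\sum_iEy_{ij}^21\{|y_{ij}|>\sigma_0/2\}\le(2/\sigma_0)^{q-2}L\le2\lambda^{-2}\le\tfrac15. \tag{11}$$

**Step 1: integration by parts.** In this step $C_0$ and the constants in $O(\cdot)$ are absolute; in particular they do not depend on $B$.

Let $\Omega$ be a monomial and put $\Xi_f=\sum_iy_{if}$. Bernstein's inequality gives $P(|\Xi_f|>5\lambda)\le2e^{-11\lambda^2}$ and $E|\Xi_f|^{11}\le C_0$. Since $\Omega\le1$, Hölder's inequality yields

$$E[|\Xi_f|\Omega]\le5\lambda E\Omega+C_0e^{-10\lambda^2}. \tag{12}$$

A superscript $(i)$ means that $(y_i,h_i)$ has been deleted. By (10) and $|x_g|\le10\lambda$,

$$|w_g-w_g^{(i)}-y_{ig}|\le10B^{-2}|y_{ig}|. \tag{13}$$

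Put $\beta_\pm=\sum_{g\in\mathcal F_\pm}\beta_g$. For $g\in\mathcal F_\pm$ put $\psi_g=\beta_g-\beta_\pm\pi_g$ and $\hat\psi_g=\beta_g+\beta_\pm\pi_g$. Then $\partial\Omega/\partial w_g=\gamma\Omega\psi_g$ and $\sum_g\hat\psi_g\le2$.

Since $\gamma\tau=1/B$, property (S) shows that $\Omega$ and all $\pi_g$ vary by factors $1+O(1/B)$ on the segment from $w^{(i)}$ to $w$. Hence

$$\Omega-\Omega^{(i)}=\gamma\,\Omega^{(i)}\sum_g\big\{\psi_g^{(i)}y_{ig}+O(1/B)\,\hat\psi_g^{(i)}|y_{ig}|\big\}.$$

Multiply by $y_{if}$ and take expectations, using that $y_i$ is independent of $w^{(i)}$. Then remove the superscripts by (S), and sum over $i$ using (10) and $\sum_iE|y_{if}y_{ig}|\le2$. This gives

$$\sum_iE\big|y_{if}(\Omega-\Omega^{(i)})\big|\le C_0\gamma E\Omega \tag{14}$$

and

$$\sum_iE\big[y_{if}(\Omega-\Omega^{(i)})\big]=\gamma E\Big[\Omega\sum_g\rho_{fg}\psi_g\Big]+O(\lambda)E\Omega .$$

The left side of the last identity equals $E[\Xi_f\Omega]-\sum_iEy_{if}\,E\Omega^{(i)}=E[\Xi_f\Omega]+O(1)E\Omega$. By (12), we conclude that

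$$E\Big[\Omega\sum_g\rho_{fg}\psi_g\Big]\le C_0\big(B^{-1}E\Omega+e^{-10\lambda^2}\big). \tag{15}$$

**Step 2: proof of (8).** Let $\delta=(1-r)/32$ and $b_l=\delta^{4-l}/4$ for $1\le l\le4$. We now fix $B$ so that $C_0/B\le b_1(1-r)/8$.

Take faces $f_1,\dots,f_{l-1},f\in\mathcal F_+$, not necessarily distinct. Set

$$\Omega'=\prod_{s<l}\pi_{f_s}^{b_s},\qquad \Omega=\Omega'\pi_f^{b_l},\qquad \bar\rho=\sum_{g\in\mathcal F_+}\pi_g\rho_{fg}.$$

By (G), $\bar\rho\le\pi_f+r(1-\pi_f)$. Also $\sum_{s<l}b_s\le2\delta b_l$. Therefore

$$\sum_g\rho_{fg}\psi_g=b_l(1-\bar\rho)+\sum_{s<l}b_s(\rho_{ff_s}-\bar\rho)\ge b_l(1-r)\big(1-\pi_f-\tfrac18\big).$$

Now (15) gives $E[\Omega(1-\pi_f)]\le\frac14E\Omega+Ce^{-10\lambda^2}$. Since $1-\pi_f\ge\frac12 1\{\pi_f\le\frac12\}$, it follows that

$$E\Omega\le2E[\Omega';\pi_f>\tfrac12]+Ce^{-10\lambda^2}.$$

The events $\{\pi_f>\frac12\}$, $f\in\mathcal F_+$, are disjoint, and each implies $M>0$. Put $N_l=\sum_{f\in\mathcal F_+}\pi_f^{b_l}$ and sum over all choices of faces:

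$$E[N_1\cdots N_l]\le2E[N_1\cdots N_{l-1};M>0]+Ce^{-6\lambda^2}.$$

Since $N_l\ge N_4$, induction gives $EN_4^l\le C\{P(M>0)+\nu\}$ for $1\le l\le4$. The same argument applies to $\mathcal F_-$, so the same bound holds for $EN^l$. As $\sum_I\Lambda_I\le(1+N)(N+N^2+N^3)$, this proves (8).

**Step 3: proof of (9).** Fix a monomial $\Omega$ and $z\in\mathbb R$. Let $\phi(y)=\max\{-2\sigma_0,\min(y-z,2\sigma_0)\}$. By independence,

$$\begin{aligned}\sum_iE\big[\Omega\,y_{if}\{\phi(w_f)-\phi(w_f^{(i)})\}\big]={}&E[\Xi_f\Omega\phi(w_f)]-\sum_iE\big[y_{if}(\Omega-\Omega^{(i)})\phi(w_f^{(i)})\big]\\&-\sum_iEy_{if}\,E\big[\Omega^{(i)}\phi(w_f^{(i)})\big].\end{aligned}$$

By (10), (12) and (14), the right side is at most $C\lambda\sigma_0(E\Omega+e^{-10\lambda^2})$.

By (13), each integrand on the left is nonnegative. It is at least $\Omega y_{if}^2/2$ when $|w_f-z|\le\sigma_0$ and $|y_{if}|\le\sigma_0/2$.

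Let $V=\sum_iy_{if}^21\{|y_{if}|\le\sigma_0/2\}$. By (10) and (11), $EV\ge3/4$. The summands of $V$ are independent and nonnegative, and their second moments sum to at most $\sigma_0^2/2$. The standard lower-tail bound for such sums gives

$$P(V<\tfrac12)\le e^{-1/(16\sigma_0^2)}\le e^{-10\lambda^2}\le\lambda\sigma_0e^{-9\lambda^2}.$$

Hence

$$E[\Omega;|w_f-z|\le\sigma_0]\le C\lambda\sigma_0(E\Omega+e^{-9\lambda^2}).$$

Multiply by $e^{-|z|/\sigma}$ and sum over $z\in\sigma_0\mathbb Z$. Then sum over the monomials in $\Lambda_I$. This proves (9). ∎

## 4. The truncated statistic

Let $0<\kappa\le1$ and $Y\sim N(0,\Sigma+\kappa^2I_d)$. For $\zeta\in\mathbb R^{\mathcal F}$, let $\Psi(\zeta)$ be the oriented integral of the density of $Y$ over $\prod_j[-\zeta_{(j,-)},\zeta_{(j,+)}]$. The function $\Psi$ is smooth. It equals $P(Y_f\le\zeta_f\text{ for all }f)$ on the set

$$\mathcal Z=\{\zeta:\zeta_{(j,+)}+\zeta_{(j,-)}\ge0\text{ for all }j\}.$$

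**Lemma 7.** *Let $\zeta\in\mathcal Z$ and $\zeta_*=\max_g(-\zeta_g)_+$. For $1\le k\le3$,*

$$|\partial_{f_1}\cdots\partial_{f_k}\Psi(\zeta)|\le C\kappa^{-(k-m)_+}\sum_{I\supseteq\{f_1,\dots,f_k\}}\exp\Big\{-B\zeta_*-B\sum_{g\in I}|\zeta_g|\Big\}.$$

*Proof.* By continuity we may take $\zeta$ in the interior of $\mathcal Z$. A derivative involving both faces of one coordinate vanishes.

Let $I$ consist of faces of distinct coordinates, and let $I^\perp$ be the set of faces of the remaining coordinates. Let $\Gamma_I$ and $\varphi_I$ be the covariance matrix and density of $Y_I=(Y_f)_{f\in I}$. For $g\in I^\perp$, write $Y_g=\langle\varrho_g,Y_I\rangle+Y_g'$ with $Y'$ independent of $Y_I$. Then

$$\Psi_I:=\Big(\prod_{f\in I}\partial_f\Big)\Psi=\varphi_I(\zeta_I)\,P\big(Y_g'\le\zeta_g-\langle\varrho_g,\zeta_I\rangle\text{ for all }g\in I^\perp\big).$$

For $f\in I$, the chain rule gives

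$$\partial_f\Psi_I=-(\Gamma_I^{-1}\zeta_I)_f\,\Psi_I-\sum_{g\in I^\perp}(\varrho_g)_f\,\Psi_{I\cup\{g\}}. \tag{16}$$

Put $\omega_l=1$ for $l\le m$ and $\omega_l=1/\kappa$ for $l>m$. The smallest eigenvalue of $\Gamma_I$ is at least $c\,\omega_{|I|}^{-2}$, and the largest lies in $[1,4]$. When $|I|=3$, the middle eigenvalue is at least $c$. This follows by compactness: a $3\times3$ correlation matrix of rank one has an off-diagonal entry equal to $1$, which (G) excludes.

With $\mu_I=(\zeta_I^\top\Gamma_I^{-1}\zeta_I)^{1/2}$, and using $\varrho_g^\top\Gamma_I\varrho_g\le2$, we obtain

$$\varphi_I(\zeta_I)\le C\omega_{|I|}e^{-\mu_I^2/2},\qquad |\Gamma_I^{-1}\zeta_I|\le C\omega_{|I|}\mu_I,\qquad |\varrho_g|\le C\omega_{|I|},$$

and also $|\zeta_I|\le2\mu_I$ and $|\langle\varrho_g,\zeta_I\rangle|\le2\mu_I$.

The probability in the formula for $\Psi_I$ is at most $\exp(B^2+2B\mu_I-B\zeta_*)$. If $\zeta_*=-\zeta_g$ for some $g\in I^\perp$, this is the exponential Markov inequality for $Y_g'$. Otherwise $\zeta_*\le|\zeta_I|\le2\mu_I$ because $\zeta\in\mathcal Z$, and the bound is trivial. Consequently

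$$(1+\mu_I^2)\Psi_I\le C\omega_{|I|}\exp\Big\{-B\zeta_*-B\sum_{g\in I}|\zeta_g|\Big\}.$$

At most two applications of (16) express the $k$th derivative as a linear combination of the $\Psi_I$ with $I\supseteq\{f_1,\dots,f_k\}$ and $|I|\le k$. For $k\le2$ the coefficients are at most $C(1+\mu_I^2)$ in absolute value. For $k=3$, each term uses (16) with $|I|=2$ at most once, which costs an extra factor $\omega_2$. The total factors for $k=1,2,3$ are $1$, $\omega_2$ and $\omega_2\omega_3$. These equal $\kappa^{-(k-m)_+}$. ∎

**Proposition 8.** *For every rectangle $A$,*
$$|P(\bar T\notin A)-P(Z\notin A)|\le C\varepsilon^\alpha\{P(Z\notin A)+\nu\}.$$

*Proof.* As in Section 2, assume that $A$ is nonempty and contained in $[-10\lambda,10\lambda]^d$. Write

$$\Theta=(\bar S,\lambda(\bar U-1))=E\Theta+\sum_i\chi_i\in\mathbb R^{2d},$$

where $\chi_i$ is $(\bar\xi_i,\lambda\bar\xi_i^{\,2})$ minus its mean. By (2) and (3),

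$$\|\chi_i\|_\infty\le2\tau,\qquad \sum_iE|\chi_{ik}|^q\le8L,\qquad \|E\Theta\|_\infty\le\frac{C\varepsilon}\lambda,\qquad \|\operatorname{Cov}\Theta-\Sigma\oplus0\|_{\max}\le\frac{C\varepsilon}{\lambda^2}. \tag{17}$$

For $t,\kappa\in(0,1]$, put $a=\sqrt{1-t}$ and $\sigma=\min(\sqrt t,1/\lambda)$. With an independent $G\sim N(0,I_d)$, define

$$H(s,u)=P\Big(\frac{s+\sqrt t\,Z+\kappa\sigma G}{v(1+u/\lambda)}\notin A\Big),\qquad p=p(t,\kappa)=EH(a\Theta).$$

**Step 1: derivatives.** For a tuple $\mathbf k\in\{1,\dots,2d\}^k$, let

$$D_{\mathbf k}=\sup_{i,\ \|z\|_\infty\le2\tau}E\big|(\partial_{\mathbf k}H)(a(\Theta-\chi_i+z))\big|,\qquad \mathcal D_k=\sum_{\mathbf k}D_{\mathbf k}.$$

Conditioning on $\chi_i$ shows that $D_{\mathbf k}$ also bounds $E|(\partial_{\mathbf k}H)(a\Theta)|$. We claim that

$$\mathcal D_k\le C\kappa^{-(k-m)_+}\lambda\sigma^{1-k}(p+\nu),\qquad k=1,2,3. \tag{18}$$

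Put $a'=\sqrt{t-\sigma^2}$. Then

$$H(s,u)=1-E\,\Psi\big(-w(s+a'Z,\,1+u/\lambda)/\sigma\big),$$

and the argument of $\Psi$ lies in $\mathcal Z$. Each $w_f$ depends on a single pair $(s_j,u_j)$. Its derivatives of orders 1 to 3 in these variables are bounded by $C$, because $|x_f|\le10\lambda$.

By the chain rule, Lemma 7 and (7), the expectation defining $D_{\mathbf k}$ is at most

$$C\kappa^{-(k-m)_+}\sigma^{-k}\sum_IE\big[\Lambda_Ie^{-|w_{f(I)}|/\sigma}\big].$$

Here $f(I)$ is any element of $I$, and $I$ ranges over the sets that contain a face of every coordinate occurring in $\mathbf k$. The vector $w$ is evaluated at an admissible pair, so (9) applies.

This $w$ is within $44\tau$ of $w^\circ=w(a\bar S+a'Z,\,1+a(\bar U-1))$, which does not depend on $i$ or $z$. By (9) and (S),

$$D_{\mathbf k}\le C\kappa^{-(k-m)_+}\lambda\sigma^{1-k}\sum_I\{E\Lambda_I(w^\circ)+e^{-8\lambda^2}\},$$

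with the same range of $I$. Each $I$ occurs for at most $6^3$ tuples, and there are at most $3e^{3\lambda^2}$ sets $I$.

Finally, $p=P(\max_f(w_f^\circ+\sigma Y_f)>0)\ge\frac12P(\max_fw_f^\circ>0)$, by the symmetry of $Y$. So (8) proves (18).

**Step 2: interpolation.** For $0<t<1$ with $t\ne\lambda^{-2}$, the heat equation gives

$$\partial_tp=\frac12E\big\langle(\Sigma+\kappa^21\{t<\lambda^{-2}\}I_d)\oplus0,\ \nabla^2H(a\Theta)\big\rangle-\frac1{2a}E\langle\Theta,\nabla H(a\Theta)\rangle .$$

Let $g_{i,kl}(z)=E(\partial_{kl}H)(a(\Theta-\chi_i+z))$. Let $\chi_i'$ be an independent copy of $\chi_i$, and let $\upsilon$ be independent and uniform on $[0,1]$. Since $E\chi_i=0$, Taylor's formula gives

$$a^{-1}E\langle\chi_i,\nabla H(a\Theta)\rangle=E\langle\operatorname{Cov}\chi_i,\nabla^2H(a\Theta)\rangle+R_i,$$

$$R_i=\sum_{k,l}E\big[\chi_{ik}\chi_{il}\{g_{i,kl}(\upsilon\chi_i)-g_{i,kl}(\chi_i')\}\big].$$

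The difference in braces is bounded both by $2D_{kl}$ and by $\sum_sD_{kls}(|\chi_{is}|+|\chi'_{is}|)$. Take the geometric mean of these bounds with weights $3-q$ and $q-2$. Hölder's and Minkowski's inequalities for the measure $\sum_iE$ then give

$$\sum_i|R_i|\le CL\sum_{k,l}D_{kl}^{3-q}\Big(\sum_sD_{kls}\Big)^{q-2}\le CL\,\mathcal D_2^{3-q}\mathcal D_3^{q-2}.$$

Together with (17) and (18), this yields

$$\frac{|\partial_tp|}{p+\nu}\le C\Big\{\frac\varepsilon a+\Big(\frac\varepsilon{\lambda^2}+\kappa^21\{t<\lambda^{-2}\}\Big)\frac{\lambda}{\sigma\,\kappa^{(2-m)_+}}+\frac{L\lambda\sigma^{1-q}}{\kappa^{(q-m)_+}}\Big\}.$$

We integrate from $t_0=\sigma_0^2$ to $1$. We have $\int_0^{\lambda^{-2}}\sigma^{-1}dt=2/\lambda$ and $\int_0^1\sigma^{-1}dt\le3\lambda$. Since $\log(1/\varepsilon)\le\lambda^2$, we also have

$$\int_{t_0}^1\sigma^{1-q}dt\le\lambda^{q-1}+2\lambda^{q-3}\log(1/\varepsilon)\le3\lambda^{q-1}.$$

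Take $\kappa=\varepsilon^{1/q}$ if $m\le2$, and $\kappa=\varepsilon^{1/2}$ if $m=3$. Then

$$\Big|\log\frac{p(1,\kappa)+\nu}{p(t_0,\kappa)+\nu}\Big|\le C\Big\{\varepsilon+\frac{\varepsilon+\kappa^2}{\kappa^{(2-m)_+}}+\frac\varepsilon{\kappa^{(q-m)_+}}\Big\}\le C\varepsilon^\alpha. \tag{19}$$

**Step 3: the Gaussian end.** We have $p(1,\kappa')=P(Z+\kappa'G/\lambda\notin A)$, which tends to $P(Z\notin A)$ as $\kappa'\downarrow0$. By the heat equation and (18),

$$|\partial_{\kappa'}p(1,\kappa')|\le\kappa'\lambda^{-2}\mathcal D_2\le C\kappa'^{\,1-(2-m)_+}\{p(1,\kappa')+\nu\}.$$

Integrating over $0<\kappa'\le\kappa$ gives

$$\Big|\log\frac{p(1,\kappa)+\nu}{P(Z\notin A)+\nu}\Big|\le C\kappa^{\min(m,2)}=C\varepsilon^\alpha. \tag{20}$$

**Step 4: the data end.** Let $w=w(\bar S,\bar U)$. With $a=\sqrt{1-t_0}$, let $w'=w(a\bar S+\sigma_0Y,\,1+a(\bar U-1))$, so that $p(t_0,\kappa)=P(\max_fw_f'>0)$. On $\mathcal G$,

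$$|w_f'-w_f|\le15\lambda\sigma_0^2+\sigma_0|Y_f|\le\sigma_0(1+|Y_f|).$$

Suppose that $\mathcal G$ holds and exactly one of $\max_fw_f$ and $\max_fw_f'$ is positive. A face attaining that positive maximum satisfies $M\le|w_f|\le\sigma_0(1+|Y_f|)$.

Given the data, these inequalities hold for a given $f$ with probability at most

$$Ce^{-2B|w_f|/\sigma_0}1\{M\le|w_f|\}\le Ce^{-|w_f|/\sigma_0}\Lambda_{\{f\}},$$

by (7). Summing over $f$ and using (4), (8), (9) and $\lambda\sigma_0=\varepsilon$, we get

$$|p(t_0,\kappa)-P(\bar T\notin A)|\le C\varepsilon\{P(\bar T\notin A)+\nu\}.$$

Combining this with (19) and (20) proves the proposition. ∎

## 5. Restoring the large entries: proof of Theorem 2

Write $p=P(Z\notin A)$. By Proposition 8 and (4), it remains to bound the probabilities of

$$\mathcal E_1=\mathcal G\cap\{\bar T\notin A,\ T\in A\},\qquad \mathcal E_2=\mathcal G\cap\{\bar T\in A,\ T\notin A\}.$$

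**Step 1: the event $\mathcal E_1$.** Let $w=w(\bar S,\bar U)$. On $\mathcal E_1$, take a face with $w_f=M>0$. Its column contains a large entry, and $\Lambda_{\{f\}}\ge1$ by (6).

By (S), deleting one observation changes $\Lambda_{\{f\}}$ by a bounded factor. Independence, (2), (8) and Proposition 8 therefore give

$$P(\mathcal E_1)\le\sum_{f,i}E\big[\Lambda_{\{f\}};|\xi_{if}|>\tau\big]\le C\sum_{f,i}P(|\xi_{if}|>\tau)\,E\Lambda_{\{f\}}\le C\varepsilon(p+\nu).$$

**Step 2: decoupling on $\mathcal E_2$.** For an integer $1\le k\le\lambda^2$, call the pair $(f,k)$ *low* if $x_f<\sqrt k$ and $A\ne-A$. Define

$$t_{fk}=\begin{cases}-\infty&\text{if $(f,k)$ is low,}\\ x_f-2k/\max(x_f,\sqrt k)&\text{otherwise.}\end{cases}$$

On $\mathcal E_2$, some face $f$ has $T_f>x_f$, and its column has $k$ large entries for some $1\le k\le\lambda^2$. For this pair,

$$\bar T_f\ge t_{fk}. \tag{21}$$

Indeed, if $x_f\ge\sqrt k$, then (5) gives $\bar T_f>(x_f^2-k)^{1/2}\ge x_f-k/x_f$. If $A=-A$ and $x_f<\sqrt k$, then $\bar T_f\ge-x_f\ge x_f-2\sqrt k$. In the remaining case the pair is low.

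Define

$$W(z)=\sum_{1\le l\le\lambda^2}\varepsilon^l\,\#\{f:z_f>t_{fl}-3l/\lambda\},\qquad A_k=\{z:z_f\le x_f+k/\lambda\text{ for all }f\}.$$

For a random vector $X$, put $J_k(X)=E[\min\{1,W(X)\};X\in A_k]$. We claim that

$$P(\mathcal E_2)\le\sum_{0\le k\le\lambda^2}\frac{C^k}{k!}J_k(\bar T)+C\varepsilon\nu. \tag{22}$$

The part of $\mathcal E_2$ on which $W(\bar T)>1$ has probability at most $J_0(\bar T)$. On the rest, take a union bound over the pair $(f,k)$ in (21) and over the set $\mathcal I$ of the $k$ rows that are large in the column of $f$.

Replace the rows in $\mathcal I$ by independent copies, and let $\bar T'$ be the resulting truncated statistic. If both samples lie in $\mathcal G$, then

$$\|\bar T'-\bar T\|_\infty\le2\sqrt2\,k\tau+5\sqrt2\,\lambda k\tau^2\le k/\lambda.$$

In that case, $\bar T\in A$, $W(\bar T)\le1$ and (21) together imply that $\bar T'$ belongs to

$$\mathcal R_{fk}=\big\{z\in A_k:\ z_f\ge t_{fk}-k/\lambda,\ \ \#\{g:z_g\ge t_{gk}-k/\lambda\}\le\varepsilon^{-k}\big\}.$$

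The new sample has the original law and is independent of the replaced rows. Also $\sum_{|\mathcal I|=k}\prod_{i\in\mathcal I}P(|\xi_{if}|>\tau)\le(C\varepsilon)^k/k!$. So the union bound is at most

$$\sum_{1\le k\le\lambda^2}\frac{(C\varepsilon)^k}{k!}\sum_f\{P(\bar T\in\mathcal R_{fk})+P(\mathcal G^c)\}.$$

Pointwise, $\varepsilon^k\sum_f1_{\mathcal R_{fk}}\le\min(1,W)\,1_{A_k}$. This proves (22).

**Step 3: transfer to the Gaussian vector.** Construct a random rectangle $R$, independent of everything else. For each pair $(f,l)$ independently, impose the constraint $z_f\le t_{fl}-3l/\lambda$ with probability $1-e^{-\varepsilon^l}$. Then $P(z\in R)=e^{-W(z)}$.

Since $\frac12\min(1,W)\le1-e^{-W}\le\min(1,W)$, the difference

$$P(X\notin A_k\cap R)-P(X\notin A_k)$$

lies between $\frac12J_k(X)$ and $J_k(X)$. Apply Proposition 8 to $A_k$ and, conditionally on $R$, to $A_k\cap R$. As $P(Z\notin A_k\cap R)\le p+J_k(Z)$, we obtain

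$$J_k(\bar T)\le CJ_k(Z)+C\varepsilon^\alpha(p+\nu). \tag{23}$$

To bound $J_k(Z)$, split $W=W_0+W_1$, where the constant $W_0$ is the contribution of the low pairs.

**Step 4: pairs that are not low.** Fix such a pair $(f,l)$ and put

$$\ell=\max(x_f,\sqrt l),\qquad s=\frac{2l}\ell+\frac{3l}\lambda,\qquad h=\frac{s+k/\lambda}{1-r},\qquad \mathcal B=\{z\in A_k:z_f>x_f-s\}.$$

Translate $\mathcal B$ by $h\,E[Z_fZ]$. A point of the translate has $z_f-x_f>h-s\ge0$. For every other face $g$ in the class of $f$, it has $z_g-x_g\le k/\lambda+rh=h-s$.

So the translate lies in the set $E_f$ on which $z_f-x_f$ is positive and is the strict maximum within its class. Within a class these sets are disjoint subsets of $A^c$, so $\sum_fP(Z\in E_f)\le2p$.

The Gaussian shift formula gives $P(Z\in E_f)\ge E[e^{-hZ_f-h^2/2};Z\in\mathcal B]$. Therefore

$$P(Z\in\mathcal B)\le e^{h(\ell+k/\lambda)+h^2/2}P(Z\in E_f)\le C^{k+l}P(Z\in E_f).$$

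The last inequality uses $\sqrt l\le\ell\le10\lambda$ and $k,l\le\lambda^2$. Summing over $f$ and $l$ gives

$$E[W_1(Z);Z\in A_k]\le2p\sum_{l\ge1}\varepsilon^lC^{k+l}\le C^{k+1}\varepsilon p. \tag{24}$$

**Step 5: low pairs.** Suppose that low pairs exist. Let $n_l$ be the number of faces $f$ for which $(f,l)$ is low, and let $l_0$ be the least $l$ with $n_l>0$.

At least half of these $n_l$ faces lie in one class. Lemma 5 with $y=\sqrt l+k/\lambda$ gives $n_l^\theta P(Z\in A_k)\le C^{k+l}$. Moreover

$$\min(1,W_0)\le W_0^\theta\le\sum_{l\ge l_0}\varepsilon^{l\theta}n_l^\theta,\qquad p\ge P(Z_1>\sqrt{l_0})\ge ce^{-l_0}.$$

Hence

$$\min(1,W_0)\,P(Z\in A_k)\le C^{k+1}(C\varepsilon^\theta)^{l_0}p. \tag{25}$$

After enlarging $C$, the right side is at most $C^{k+1}\varepsilon^\theta p$.

If $A=-A$, there are no low pairs. If $A\supseteq[-x_*,x_*]^d$, then $l_0>1/(1-r)$. In that case we use (25) with the permitted value $\theta=1-r$, and its right side is at most $C^{k+1}\varepsilon p$.

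Inserting (23)–(25) into (22) gives $P(\mathcal E_2)\le C(\varepsilon^\alpha+\varepsilon^\theta)(p+\nu)$, without the term $\varepsilon^\theta$ when $A$ is regular. This proves Theorem 2. ∎

## 6. Remaining proofs

**Proof of Theorem 1.** Let $A$ be $[-x,x]^d$ or $(-\infty,x]^d$. The first is always regular, and the second is regular for $x\ge x_*$. Take $\lambda=C_1\{x+\sqrt{\log(e+1/L)}\}$ with $C_1$ a large constant, so that $\varepsilon=C_1^q\varepsilon_x$.

If $3d\le e^{\lambda^2}$, Theorem 2 gives the result, because $P(Z\notin A)\ge P(Z_1>x)\ge ce^{-\lambda^2}$.

Otherwise, keep only the first $d'=\lfloor e^{\lambda^2}/3\rfloor$ coordinates. If $C_1$ is large enough, Lemma 5 gives

$$P\big(\max_{j\le d'}Z_j\le x\big)\le Ce^{Cx^2-\theta\lambda^2}\le CL.$$

Apply Theorem 2 in dimension $d'$. Both tail probabilities in that dimension are then within the asserted error of $1$. Adding coordinates can only increase them, so the same is true in dimension $d$. ∎

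**Proof of Corollary 4.** Let $s_i'$ be a second, independent set of signs. The vectors $(s_i\xi_i,s_i'\xi_i)\in\mathbb R^{2d}$ have total covariance $\Sigma\oplus\Sigma$. They have the same $L$, and they satisfy (G) and $(\mathrm N_m)$.

Theorem 2, with $2\lambda$ in place of $\lambda$, gives

$$|EF^*(x)^2-F(x)^2|\le C\varepsilon^\alpha,\qquad |EF^*(x)-F(x)|\le C\varepsilon^\alpha.$$

Hence $E\{F^*(x)-F(x)\}^2\le C\varepsilon^\alpha$. Since $F$ is continuous, monotonicity between its $k$-quantiles gives

$$E\sup_x|F^*(x)-F(x)|\le 1/k+(Ck\varepsilon^\alpha)^{1/2}.$$

Take $k=\lceil\varepsilon^{-\alpha/3}\rceil$. The last assertion follows because $F(\|T\|_\infty)$ is asymptotically uniform by Theorem 2. ∎

**Proof of Proposition 3.** Rare perturbations of nearly degenerate coordinates are also used for lower bounds in [10].

Put $\delta=n^{1/q-1/2}$. Let $\eta_i$ be independent Bernoulli$(1/n)$ variables, and set $H_i=\sqrt n\,\delta\,(1/n-\eta_i)$. Then

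$$EH_i=0,\qquad s^2:=EH_i^2=\delta^2(1-1/n),\qquad E|H_i|^q\le2,\qquad n^{-1/2}\sum_iH_i\le\delta .$$

The vector $X_i$ has two types of coordinates.

- The first type consists of independent standard normals $G_{i,l,a}$, for $l\le m$ and $a\le D$, independent of the $H_i$.
- The second type consists of the variables $-(1+s^2)^{-1/2}Y_{i,\mathbf a}$, for $\mathbf a\in\{1,\dots,D\}^m$, where $Y_{i,\mathbf a}=m^{-1/2}\sum_{l\le m}G_{i,l,a_l}+H_i$.

All off-diagonal correlations lie in $[-m^{-1/2},\,(\frac12+s^2)/(1+s^2)]$. So (G) and $(\mathrm N_m)$ hold as stated for large $n$.

Define $x$ by $P(G_{1,1,1}>x)=1/D$. Then $x\asymp\sqrt{\log d}$ and $x\delta\to0$. Let $A'$ be the rectangle on which all coordinates of the first type are at most $x$. Let $A''\subset A'$ require in addition that all coordinates of the second type are at least $-(\sqrt m\,x+2\delta)$. Both rectangles are regular for large $n$.

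Put $h=C\sqrt{\log D/n}$. By chi-square tail bounds, with probability at least $1-1/n$,

$$n^{-1}\sum_iG_{i,l,a}^2\le1+h,\qquad n^{-1}\sum_iY_{i,\mathbf a}^2\ge1-h\qquad\text{for all }l,a,\mathbf a.$$

For the second bound, condition on the $H_i$ and use that a noncentral chi-square variable is stochastically larger than the central one.

On this event, $T\in A'$ implies that the self-normalized sum of $(Y_{i,\mathbf a})_i$ is at most

$$\frac{\sqrt m\,x\sqrt{1+h}+\delta}{\sqrt{1-h}}\le\sqrt m\,x+2\delta .$$

Here we used $xh=o(n^{1/2-2/q})=o(\delta)$, which holds because $q\le3$. Thus $P(T\in A'\setminus A'')\le1/n$.

For the Gaussian vector, let $M_l$ be the maximum of the $l$th block of first-type coordinates. Let $H\sim N(0,s^2)$ be the common component. Since $xs^2=o(\delta)$, the event

$$\{x-\delta\le M_l\le x\text{ for all }l\le m,\ \ H\ge5\delta\}$$

implies $Z\in A'\setminus A''$ for large $n$. The density of each $M_l$ is at least $cx$ on $[x-\delta,x]$, so this event has probability at least $c(x\delta)^m$.

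Since $1/n=o((x\delta)^m)$, one of $A'$ and $A''$ has the asserted error. ∎

**Limitations.** The constants depend on $r$, and we do not treat shrinking gaps, for which see [10]. The term $\sqrt{\log(1/L)}$ in Theorem 1 is absent from the one-dimensional theorem, and we do not know whether it can be removed. The slower rate under $(\mathrm N_2)$ is a heavy-tail effect: for ordinary sums of bounded vectors, a two-sided gap already gives the rate $n^{-1/2}\log^{3/2}d$ [5].
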